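\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,longtable}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{rec}[thm]{Recollection}
\newtheorem{cnstr}[thm]{Construction}
\newtheorem{wrn}[thm]{Warning}
\newtheorem{nul}[thm]{}

\newcommand{\FF}{\mathbf{F}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\OI}{\mathbf{OI}}
\newcommand{\FI}{\mathbf{FI}}
\newcommand{\op}{\mathit{op}}
\newcommand{\Bbar}{\overline{B}}
\newcommand{\NN}{\mathscr{N}}
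\newcommand{\PP}{\mathscr{P}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Meas}{Meas}
\DeclareMathOperator{\Orbit}{Orbit}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator*{\colim}{colim}

\title[Genuine spectra for oligomorphic groups]{Genuine spectra for oligomorphic groups, and tensor categories over the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} We study genuine equivariant spectra over atomic orbital categories that do not come from compact groups, such as the orbit categories of oligomorphic groups. These contain pieces that geometric fixed points cannot see, and the pieces are spherical forms of the tensor categories of Harman and Snowden. We prove: (1) a completion theorem for the equivariant sphere at an arbitrary ideal of the Burnside functor containing $p$, valid when no orbit has an automorphism of order $p$; (2) that a mod $p$ measure on an oligomorphic group lifts to the $p$-complete sphere just in case all Weyl groups have order prime to $p$, and then uniquely; and (3) that every mod $p$ measure on such a group, liftable or not, defines a fixed point functor with semisimple target and a prime of every chromatic height. In particular, the Delannoy category is defined over the sphere spectrum, and the equivariant nilpotence theorem fails over general atomic orbital categories.
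\end{abstract}

\maketitle

\tableofcontents

\section{Orbit categories of large groups} The genuine stable homotopy theory of a finite group depends only on its orbit category. One aim of the program of Barwick, Dotto, Glasman, Nardin, and Shah \cite{Exp0,Exp1,Exp4} is to replace the orbit category with any atomic orbital $\infty$-category $T$. One would like to know what is gained.

In the cases that are understood, $T$-spectra are governed by their geometric fixed points. Under a finiteness condition on $T$, Glasman \cite{Glasman} glues them from spectra with actions of finite groups. For a finite group, Balmer and Sanders \cite{BS} show that geometric fixed points detect nilpotence and account for every prime of the category of compact objects. Balchin, Barnes, and Barthel \cite{BBB} describe the primes for a profinite group in the same way, by closed subgroups.

We will see that the general theory is larger than this. The orbit category of the group $\Aut(\QQ,<)$, for instance, is atomic orbital. Harman and Snowden \cite{HS} attach rigid tensor categories to such a group by means of a \emph{measure}, which assigns a size to each infinite orbit. Their construction recovers Deligne's interpolation categories \cite{Deligne}, and it produces the Delannoy category \cite{HSS}, which is semisimple and of superexponential growth. Our starting point is that a measure is the same thing as a constant Green functor. It therefore makes sense with values in any $E_\infty$ ring, and we determine when it lifts to the sphere (Th.~\ref{thm:dichotomy}). The lift is obtained by completing the equivariant sphere (Th.~\ref{thm:completion}), and the resulting tensor categories supply new primes of genuine spectra at all chromatic heights (Th.~\ref{thm:primes} and Th.~\ref{thm:nilpotence}).

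The lifting of measures from $\Fp$ to $\ZZ_p$ is due to Harman and Snowden, who show that the universal ring of measures of a group is binomial \cite{HS}. Our lifts are analogous to the spherical Witt vectors of \cite[\S5.2]{EllII}, and the passage from an idempotent ideal to an idempotent connective algebra is in the spirit of \cite{HebSch}. We do not determine all the primes of $T$-spectra. Also, when $T$ is not the full orbit category of a group, there is a gap between our criterion for lifting and our obstruction; \S\ref{sec:deligne} treats one example in this gap.

\begin{dfn} For a small category $T$, write $\FF_T$ for the category obtained by freely adjoining finite coproducts. The objects of $T$ are called \emph{orbits}, and $\Orbit(X)$ is the finite set of orbits of $X\in\FF_T$. One says that $T$ is \emph{atomic orbital} if $\FF_T$ has pullbacks and every morphism of $T$ that admits a retraction is an isomorphism.

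Throughout, $T$ is an atomic orbital category with a terminal object $\ast$. There is no loss in taking $T$ to be an ordinary category, since an atomic orbital $\infty$-category with a terminal object is one \cite[\S2.5]{NS}.
\end{dfn}

\begin{nul}\label{nul:summand} A morphism $s\colon X\to Y$ of $\FF_T$ with a retraction is the inclusion of a summand. Indeed, $s$ is injective on the sets of orbits, and its restriction to each orbit is a morphism of $T$ with a retraction. In particular, diagonals are summands, and a morphism $V\to X$ is determined by its graph, which is a summand of $V\times X$. Hence the morphism sets of $\FF_T$ are finite.
\end{nul}

\begin{dfn} Suppose $p$ a prime. We call $T$ \emph{$p$-tame} if no orbit has an automorphism of order $p$. A \emph{$p$-cover} is a morphism $U\to V$ of $T$ with an action of $C_p$ on $U$ over $V$ such that $\coprod_{C_p}U\to U\times_VU$ is an isomorphism.
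\end{dfn}

\begin{lem}\label{lem:free} Suppose $T$ $p$-tame, and suppose $Y\to X$ a morphism of $\FF_T$. Write the $p$-fold fibre power as $Y\sqcup Z$, where $Y$ is the diagonal. Then the cyclic permutation action of $C_p$ on $\Orbit(Z)$ is free.
\begin{proof} If $C_p$ preserves an orbit $W$ of the fibre power, then it acts trivially on $W$. The $p$ projections $W\to Y$ therefore agree, and $W$ lies in the diagonal.
\end{proof}
\end{lem}


\section{Examples of atomic orbital categories} We draw on two supplies of examples. They are related by Fra\"iss\'e's theorem, as explained in \cite{HSGalois}.

\begin{exm}\label{exm:group} A Hausdorff topological group $G$ is \emph{admissible} \cite{HSGalois} if its open subgroups form a neighbourhood basis of the identity and $H\backslash G/K$ is finite for all open subgroups $H$ and $K$. Profinite groups are admissible. So are \emph{oligomorphic} groups, which are the permutation groups with finitely many orbits on $n$-tuples for each $n$.

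The category $\OO_G$ of transitive $G$-sets with open stabilizers is atomic orbital, and $\Aut(G/H)$ is the Weyl group $N_GH/H$. If this group has a subgroup $H'/H$ of order $p$, then $G/H\to G/H'$ is a $p$-cover. Thus $\OO_G$ is either $p$-tame or contains a $p$-cover.
\end{exm}

\begin{exm} Suppose given a nonempty class of finite structures in a finite relational language without nullary symbols, closed under passage to substructures. The opposite of the category of these structures and their embeddings is atomic orbital. The fibre product of two embeddings $C\to A$ and $C\to B$ is the coproduct of the finitely many amalgams in the class that are covered by $A$ and $B$.

The class of tournaments gives a $2$-tame category. Any class of totally ordered structures gives a category that is $p$-tame for all $p$.
\end{exm}

\begin{exm} Write $\OI$ for the category of finite totally ordered sets and order embeddings, and $\FI$ for the category of finite sets and injections. In either one, $[n]$ denotes an object with $n$ elements. The category $\OI^\op$ is the orbit category of $\Aut(\QQ,<)$ \cite{HS}. The category $\FI^\op$ is not $p$-tame for any $p$, but it has no $p$-covers.
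\end{exm}


\section{$T$-spectra} We use spectral Mackey functors as our model.

\begin{rec}\label{rec:spectra} The $\infty$-category $\Sp^T$ of \emph{$T$-spectra} consists of the direct-sum-preserving functors $\Span(\FF_T)^\op\to\Sp$, with the Day convolution \cite{M1,M2}. Limits, colimits, tensor products with spectra, and $p$-completions are formed objectwise. There is a symmetric monoidal functor $X\mapsto\Sph[X]$ from $\Span(\FF_T)$ to $\Sp^T$, and $\map(\Sph[X],M)\simeq M(X)$. The objects $\Sph[X]$ are compact, self-dual generators. A functor $\FF_T\to\FF_{T'}$ that preserves finite limits and finite coproducts induces a symmetric monoidal left adjoint $\Sp^T\to\Sp^{T'}$.

The unit is the \emph{$T$-sphere} $\one=\Sph[\ast]$. Its value at $X$ is the group completion of the groupoid of objects of $\FF_T$ over $X$, whence
\begin{equation}\label{eq:sphere}
\one(X)\simeq\bigoplus_{[V\to X]}\Sigma^\infty_+B\Aut_X(V),
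\end{equation}
the sum running over isomorphism classes of orbits over $X$. One has $\Sph[X](Y)\simeq\one(X\times Y)$.

The objectwise $t$-structure is compatible with the tensor product. Its heart is the category of Mackey functors with the box product $\boxtimes$, and the commutative algebras therein are \emph{Green functors}. We identify objects of the heart with discrete $T$-spectra. The initial Green functor is the \emph{Burnside functor} $B=\pi_0\one$.
\end{rec}

\begin{ntn} Write $\Bbar=B/p$. If $T$ is $p$-tame, then \eqref{eq:sphere} shows that each $H\Fp\otimes\Sph[X]$ is discrete. In particular $H\Fp\otimes\one\simeq\Bbar$. The objects $P_X=H\Fp\otimes\Sph[X]$ are then the standard projective generators of the category of Mackey functors over $\Fp$. We write $\otimes_{\Bbar}$ for the relative tensor product in $\Sp^T$. For a discrete $\Bbar$-module $Q$, the object $P_X\otimes_{\Bbar}Q\simeq Q(X\times-)$ is discrete, so $\otimes_{\Bbar}$ is the left derived functor of $\boxtimes$.
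\end{ntn}

\begin{exm}\label{exm:geometric} For any orbit $V$, the functor $\Hom(V,-)$ from $\FF_T$ to finite sets preserves finite limits and finite coproducts. It induces the \emph{geometric fixed point} functor $\Phi^V\colon\Sp^T\to\Sp$.
\end{exm}


\section{Measures} The following definition is that of Harman and Snowden \cite{HS}.

\begin{dfn} A \emph{measure} on $T$ with values in a commutative ring $k$ assigns an element $\mu(f)\in k$ to each morphism $f$ of $T$. One requires that $\mu$ carry isomorphisms to $1$ and composites to products, and that
\[\mu(U\to V)=\sum_{W\in\Orbit(U\times_VV')}\mu(W\to V')\]
for any morphisms $U\to V$ and $V'\to V$ of $T$. We write $\mu(V)$ for $\mu(V\to\ast)$, and we call $\mu$ \emph{regular} if each $\mu(V)$ is invertible.
\end{dfn}

\begin{nul} These axioms say exactly that the rings $k_\mu(X)=k^{\Orbit(X)}$ form a Green functor, with restriction of functions and with the transfers
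\[(f_*a)(V)=\sum_{U\in\Orbit(f^{-1}V)}\mu(U\to V)\,a(U).\]
Every Green functor whose restrictions between orbits are isomorphisms is of this form. Note that a $p$-cover has measure $p$, as one sees by pulling it back along itself.
\end{nul}

\begin{dfn} A commutative algebra $N$ in $\Sp^T$ is \emph{constant} if $N(\ast)\to N(V)$ is an equivalence for every orbit $V$. A \emph{measure with values in an $E_\infty$ ring $R$} is a constant algebra $N$ with an equivalence $N(\ast)\simeq R$ of $E_\infty$ rings. We write $\Meas(T;R)$ for the space of these.
\end{dfn}

\begin{nul} When $R$ is discrete, $\Meas(T;R)$ is the set of measures in the previous sense. In general, $\pi_0N=(\pi_0R)_\mu$ for a unique measure $\mu$, and we say that $N$ \emph{lifts} $\mu$ and each of its reductions.

The $\infty$-category $\Mod_N$ of $N$-modules in $\Sp^T$ is generated by the compact, self-dual objects $N[X]=N\otimes\Sph[X]$, and
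\[\map_N(N[X],N[Y])\simeq N(X\times Y)\simeq R^{\Orbit(X\times Y)}.\]
On $\pi_0$, composition is convolution of functions on $X\times Y$ against $\mu$. That is, the $N[X]$ span the category of permutation modules of \cite{HS} in the homotopy category of $\Mod_N$. A lift of $\mu$ therefore lifts the whole tensor category.
\end{nul}


\section{A technical result: quotients of the Burnside functor} The completion theorem rests on a vanishing of Tor groups, Pr.~\ref{prp:idempotent}. We adapt the argument by which Bhatt and Scholze \cite[\S11]{BhS} treat tensor products of perfect rings. The new point is that Frobenius commutes with transfers. In this section, $T$ is $p$-tame.

\begin{lem}\label{lem:frobenius} For any Green functor $A$ over $\Fp$, the maps $\phi(a)=a^p$ define an endomorphism of $A$, natural in $A$. On any quotient of $\Bbar$ it is the identity.
\begin{proof} We need only check compatibility with the transfer along $f\colon Y\to X$. Write $q\colon Y\sqcup Z\to X$ for the $p$-fold fibre power. Base change and Frobenius reciprocity give
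\[(f_*y)^p=q_*\Big(\prod_{i=1}^p\pr_i^*y\Big).\]
The product is $C_p$-invariant. By Lm.~\ref{lem:free}, the orbits of $Z$ contribute in groups of $p$ equal terms, and the diagonal contributes $f_*(y^p)$. The last claim holds because $\Bbar$ is initial.
\end{proof}
\end{lem}

\begin{lem}\label{lem:sym} If $P$ is a direct sum of objects $P_X$, then the free Green functor $\Sym(P)$ over $\Fp$ is a projective Mackey functor over $\Fp$.
\begin{proof} Since $\Sym$ carries sums to box products and $P_X\boxtimes P_Y=P_{X\times Y}$, it suffices to treat $\Sym^n(P_X)=(P_{X^n})_{\Sigma_n}$. This is a sum of coinvariants $(P_W)_\Gamma$, where $W$ is an orbit of $X^n$ and $\Gamma$ is the image in $\Aut(W)$ of the stabilizer of $W$. The order of $\Gamma$ is prime to $p$, so $(P_W)_\Gamma$ is a retract of $P_W$.
\end{proof}
\end{lem}

\begin{prp}\label{prp:idempotent} For any quotient Green functor $Q$ of $\Bbar$, the multiplication $Q\otimes_{\Bbar}Q\to Q$ is an equivalence.
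\begin{proof} It is an isomorphism on $\pi_0$ because $\Bbar\to Q$ is surjective. Let $A_\bullet\to Q$ be the comonadic resolution associated with the forgetful functor $A\mapsto(A(V))_{V\in T}$ from Green functors over $\Fp$ to families of sets. It is objectwise a weak equivalence, and each $A_n$ is projective by Lm.~\ref{lem:sym}. Hence
\[\pi_n(Q\otimes_{\Bbar}Q)(X)\cong\pi_n\big((A_\bullet\boxtimes Q)(X)\big).\]
We compute the action of Frobenius on the right side in two ways.

The box product is the coproduct of Green functors, so by naturality the Frobenius of $A_\bullet\boxtimes Q$ is $\phi\boxtimes\phi=\phi\boxtimes\mathrm{id}$. The endomorphism $\phi$ of the projective resolution $A_\bullet$ covers the identity of $Q$, so it is chain homotopic to the identity. Thus Frobenius acts as the identity.

On the other hand, Frobenius annihilates the positive homotopy groups of any simplicial commutative $\Fp$-algebra. Indeed, the $p$-th power map factors through the diagonal into the $p$-fold smash power, and the diagonal $S^n\to S^{np}$ is null for $n>0$. So these groups vanish.
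\end{proof}
\end{prp}


\section{The completion theorem} For a finite group, the Segal conjecture \cite{Carlsson} identifies the completion of the sphere at the augmentation ideal. Tame categories have many more ideals, and we can identify the completion at any of them. In this section, $T$ is $p$-tame, and $I\subset B$ is a Green ideal that contains $pB$.

\begin{cnstr} For an orbit $V$, pushing forward along the diagonal gives a ring homomorphism $B(V)\to B(V\times V)=\pi_0\End(\Sph[V])$. So any $x\in B(V)$ has a telescope $\Sph[V][x^{-1}]$. Let $\NN_I$ be the localizing subcategory generated by these telescopes for all orbits $V$ and all $x\in I(V)$. It is a tensor ideal, because
\[\Sph[V][x^{-1}]\otimes\Sph[X]\simeq\bigoplus_{W\in\Orbit(V\times X)}\Sph[W][(x|_W)^{-1}].\]
We call a $T$-spectrum \emph{$I$-complete} if it is right orthogonal to $\NN_I$. The reflection $Y\mapsto Y^\wedge_I$ is a symmetric monoidal localization with kernel $\NN_I$. In particular, $\one^\wedge_I$ is the initial $I$-complete commutative algebra.

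Taking $x=p$, we see that $\NN_I$ contains every object on which $p$ is invertible, and that $I$-complete objects are $p$-complete.
\end{cnstr}

\begin{ntn}\label{ntn:idempotent} Suppose $x\in I(V)$. By Lm.~\ref{lem:frobenius}, $x^{p-1}$ is idempotent modulo $p$, so it lifts to an idempotent $e_x$ of $B(V)^\wedge_p$. This cuts out a retract $E_x$ of $\Sph[V]^\wedge_p$. The element $x$ is invertible on $E_x$, and $x(1-e_x)$ is divisible by $p$. Hence $E_x$ is the $p$-completion of $\Sph[V][x^{-1}]$.

It follows that $E_x\in\NN_I$, and that a $p$-complete $Y$ is $I$-complete just in case $\map(E_x,Y)=0$ for all such $x$. This mapping spectrum is a retract of $Y(V)$, naturally in $Y$.
\end{ntn}

\begin{lem}\label{lem:complete} A $p$-complete commutative algebra $N$ is $I$-complete just in case each $I(V)$ maps into $p\,\pi_0N(V)$. In that case, every $p$-complete $N$-module is $I$-complete.
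\begin{proof} If $N$ is $I$-complete and $x\in I(V)$, then $e_x$ maps to zero in $\pi_0N(V)$, so $x$ has the same image as $x(1-e_x)$. Conversely, if the image of $x$ is divisible by $p$, then $x$ acts nilpotently on $Y(V)/p$ for any $N$-module $Y$. If $Y$ is $p$-complete, then $\map(\Sph[V][x^{-1}],Y)$ is $p$-complete and vanishes modulo $p$, so it vanishes.
\end{proof}
\end{lem}

\begin{thm}\label{thm:completion} Suppose $T$ $p$-tame, and suppose $I\subset B$ a Green ideal containing $pB$. Then $\one^\wedge_I$ is connective, and the unit induces an equivalence
\[H\Fp\otimes\one^\wedge_I\simeq B/I.\]
Furthermore, $Y^\wedge_I\simeq(Y\otimes\one^\wedge_I)^\wedge_p$ for every $T$-spectrum $Y$. Thus the $I$-complete $T$-spectra are the $p$-complete $\one^\wedge_I$-modules.
\begin{proof} First we construct the completion. Put $M_0=\one^\wedge_p$, and let $M_{i+1}$ be the $p$-completion of the cofibre of
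\[\bigoplus\Sigma^nE_x\to M_i,\]
the sum running over all $V$, all $x\in I(V)$, all $n\geq0$, and all homotopy classes of maps. Put $M=(\colim_iM_i)^\wedge_p$. These objects are connective, and the fibre of $\one\to M$ lies in $\NN_I$. The spectra $\map(E_x,M_i)$ are connective, so the transition maps between them vanish on all homotopy groups. By Nt.~\ref{ntn:idempotent},
\[\map(E_x,M)/p\simeq\colim_i\map(E_x,M_i)/p=0.\]
Hence $M$ is $I$-complete, and $M\simeq\one^\wedge_I$.

For any $Y$, the fibre of $Y\to(Y\otimes M)^\wedge_p$ lies in $\NN_I$, and the target is $I$-complete by Lm.~\ref{lem:complete}. This proves the formula for $Y^\wedge_I$. In particular, $H\Fp\otimes M$ is the $I$-completion of $\Bbar$.

The quotient $Q=B/I$ is $I$-complete by Lm.~\ref{lem:complete}. It remains to show that the kernel $J$ of $\Bbar\to Q$ lies in $\NN_I$. By Pr.~\ref{prp:idempotent} we have $J\otimes_{\Bbar}Q=0$, whence $J\otimes_{\Bbar}J\simeq J$. Each $x\in I(V)$ classifies a map $P_V\to J$. Since $e_xx\equiv x$ modulo $p$, the image of the retract $H\Fp\otimes E_x$ contains the class of $x$. Summing, we obtain a map of $\Bbar$-modules
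\[Z=\bigoplus H\Fp\otimes E_x\to J\]
whose cofibre $C$ is $1$-connective. Now consider the sequence of maps
\[C^{\otimes n}\otimes J\simeq C^{\otimes n}\otimes J\otimes J\to C^{\otimes(n+1)}\otimes J,\qquad n\geq0,\]
in which all tensor products are over $\Bbar$. The fibres $C^{\otimes n}\otimes Z\otimes J$ lie in $\NN_I$. The colimit vanishes, because the $n$-th term is $n$-connective. Therefore the initial term $J$ lies in $\NN_I$, as required.
\end{proof}
\end{thm}


\section{Measures over the sphere} We apply the completion theorem to the ideal of a measure. Write $\Sph_p$ for the $p$-complete sphere spectrum.

\begin{ntn}\label{ntn:Mmu} Suppose $T$ $p$-tame, and suppose $\mu$ a measure with values in $\Fp$. The unit $B\to(\Fp)_\mu$ is surjective. Write $I_\mu$ for its kernel, and put $M_\mu=\one^\wedge_{I_\mu}$.
\end{ntn}

\begin{thm}\label{thm:lift} Suppose $T$ $p$-tame. Then $M_\mu$ is a measure with values in $\Sph_p$ that lifts $\mu$. For any $p$-complete $E_\infty$ ring $R$ such that $\Spec(\pi_0R/p)$ is connected, the assignment $\mu\mapsto(R\otimes M_\mu)^\wedge_p$ is an equivalence
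\[\Meas(T;\Fp)\simeq\Meas(T;R).\]
\begin{proof} For each orbit $V$, Th.~\ref{thm:completion} shows that the unit $\Sph_p\to M_\mu(V)$ is a mod $p$ homology equivalence of connective $p$-complete spectra. It is therefore an equivalence, and $\pi_0M_\mu/p=(\Fp)_\mu$. This proves the first claim.

Suppose $N$ a measure with values in $R$. The values of its underlying measure are images of elements of Burnside rings, so they satisfy $a^p=a$ in $\pi_0R/p$. By connectedness they lie in $\Fp$. We obtain a map $\Meas(T;R)\to\Meas(T;\Fp)$, and we must show that its fibres are contractible. By Lm.~\ref{lem:complete}, the fibre over $\mu$ consists of the measures that are $I_\mu$-complete.

Evaluation at $\ast$, from $I_\mu$-complete commutative algebras to $p$-complete $E_\infty$ rings, has the left adjoint $R\mapsto(R\otimes M_\mu)^\wedge_p$. This takes values in constant algebras, and the unit of the adjunction is an equivalence. The counit at a constant algebra is a map of constant algebras that is an equivalence at $\ast$, so it is an equivalence. Hence evaluation at $\ast$ identifies constant $I_\mu$-complete algebras with $p$-complete $E_\infty$ rings, and its fibre over $R$ is contractible.
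\end{proof}
\end{thm}

\begin{cor}\label{cor:integral} Suppose $\Lambda\subset\QQ$ a subring, and write $\Sph_\Lambda$ for the corresponding localization of the sphere. If $T$ is $p$-tame for every prime $p$ not invertible in $\Lambda$, then $\pi_0$ is an equivalence
\[\Meas(T;\Sph_\Lambda)\simeq\Meas(T;\Lambda).\]
\begin{proof} Suppose $\mu$ a measure with values in $\Lambda$. For each such $p$, let $M_p$ be the lift of $\mu$ modulo $p$. By Th.~\ref{thm:lift} with $R=\ZZ_p$, we have $\pi_0M_p=(\ZZ_p)_\mu$. Put $\widehat{M}=\prod_pM_p$ and $\mathbf{A}=\QQ\otimes\prod_p\ZZ_p$. The positive stable stems are finite, so $\QQ\otimes\widehat{M}$ is the discrete Green functor $\mathbf{A}_\mu$. The pullback
\[M=\widehat{M}\times_{\mathbf{A}_\mu}\QQ_\mu\]
is objectwise the arithmetic square of $\Sph_\Lambda$. It is thus a lift of $\mu$.

Now suppose $N$ any lift of $\mu$ to $\Sph_\Lambda$. Then $N^\wedge_p\simeq M_p$ by Th.~\ref{thm:lift}, and $M_p$ is an initial complete algebra, so the space of algebra maps $N\to\widehat{M}$ is contractible. Since $N$ is connective and $\pi_0N$ is a quotient of $B\otimes\Lambda$, so are the spaces of algebra maps from $N$ to $\QQ_\mu$ and to $\mathbf{A}_\mu$. Hence there is a contractible space of maps $N\to M$. The space of $E_\infty$ endomorphisms of $\Sph_\Lambda$ is contractible, so these maps are equivalences of measures.
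\end{proof}
\end{cor}

The obstruction to lifting comes from Tate vanishing. Write $K(n)$ for Morava $K$-theory at $p$, with $K(0)=H\QQ$ and $K(\infty)=H\Fp$.

\begin{prp}\label{prp:obstruction} Suppose that $T$ contains a $p$-cover and admits a measure with values in $R$. Then $K(n)\otimes R=0$ for $1\leq n<\infty$.
\begin{proof} A $p$-cover $U\to V$ defines a functor from finite $C_p$-sets to $\FF_T$ that carries $C_p$ to $U$ and the point to $V$, and that preserves pullbacks and finite coproducts. Restricting the measure $N$ along it gives a genuine $C_p$-spectrum. The transfer and the restriction therefore factor the norm map as
\[N(U)_{hC_p}\to N(V)\to N(U)^{hC_p}.\]
Restriction is an equivariant equivalence from $R=N(V)$, with the trivial action, to $N(U)$. So the norm map of $R$ with its trivial action factors through the constant map $R\to R^{hC_p}$.

Write $L$ for $K(n)$-localization. The norm $L((LR)_{hC_p})\to(LR)^{hC_p}$ is an equivalence \cite{GS,HovSad}, and by naturality it factors through the constant map $LR\to(LR)^{hC_p}$. The latter is thus split surjective as well as split injective, and so $\map(\Sigma^\infty BC_p,LR)=0$. But $L\Sigma^\infty BC_p$ is a nonzero dualizable $K(n)$-local spectrum \cite[\S8]{HovStr}. If $D$ is its dual, then $K(n)_*D\otimes_{K(n)_*}K(n)_*R=0$, whence $K(n)_*R=0$.
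\end{proof}
\end{prp}

Combining Ex.~\ref{exm:group}, Th.~\ref{thm:lift}, and Pr.~\ref{prp:obstruction} settles the lifting problem for groups.

\begin{thm}\label{thm:dichotomy} Suppose $G$ an admissible group, and suppose $\mu$ a measure on $\OO_G$ with values in $\Fp$. The following are equivalent.
\begin{enumerate}
\item For every open subgroup $H$, the order of $N_GH/H$ is prime to $p$.
\item The measure $\mu$ lifts to $\Sph_p$.
\item There is a measure on $\OO_G$ with values in an $E_\infty$ ring $R$ such that $K(n)\otimes R\neq0$ for some $1\leq n<\infty$.
\end{enumerate}
In this case the space of lifts of $\mu$ is contractible, and the $p$-complete modules over the lift form a Bousfield localization of the $\infty$-category of genuine $G$-spectra $\Sp^{\OO_G}$.
\end{thm}


\section{The fixed points of a measure} A measure that does not lift still has a liftable part, obtained by discarding the orbits of measure zero. This leads to a new kind of fixed point functor.

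\begin{cnstr}\label{cnstr:fixed} Suppose $\mu$ a measure on $T$ with values in $\Fp$. Let $T_\mu\subset T$ be the full subcategory of orbits $V$ with $\mu(V)\neq0$. If $U\to V$ is a morphism of $T$ and $U\in T_\mu$, then $V\in T_\mu$. Hence the functor $\FF_T\to\FF_{T_\mu}$ that discards the other orbits is right adjoint to the inclusion. It follows that $T_\mu$ is atomic orbital, and that this functor preserves finite limits and finite coproducts. The discarded terms in the base change formula vanish, so $\mu$ restricts to a regular measure on $T_\mu$.

Assume that $T_\mu$ is $p$-tame. \emph{This always holds when $T=\OO_G$:} an orbit with an automorphism of order $p$ is the source of a $p$-cover, so it has measure zero. Let $M$ be the lift of $\mu|T_\mu$ to $\Sph_p$. The \emph{fixed point functor of $\mu$} is the symmetric monoidal left adjoint
\[\Phi^\mu\colon\Sp^T\to\Sp^{T_\mu}\xrightarrow{M\otimes-}\Mod_M.\]
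\end{cnstr}

\begin{exm} For a finite group with the counting measure, $T_\mu$ consists of the orbits of size prime to $p$, and discarding the others amounts to passing to the fixed points of a Sylow $p$-subgroup. So in general one may think of $\mu$ as a substitute for a Sylow subgroup.
\end{exm}

The next lemma is due to Harman and Snowden \cite{HS} for groups. Their argument applies without change, and we include it.

\begin{lem}\label{lem:semisimple} Suppose $T$ $p$-tame, and suppose $\mu$ a regular measure with values in $\Fp$. Then the convolution algebra $(\Fp)_\mu(X\times X)$ is semisimple for every $X\in\FF_T$.
\begin{proof} Write $\int_Y$ for the transfer along $Y\to\ast$, and put $\tr(a)=\int_X\Delta^*a$. With indices taken modulo $n$, one has
\[\tr(a_1\cdots a_n)=\int_{X^n}\prod_i\pr_{i,i+1}^*a_i.\]
For $n=2$ this is $\sum_Wa_1(W)a_2(W^t)\mu(W)$, where $W^t$ is the transpose of the orbit $W$ of $X\times X$. By regularity, this pairing is nondegenerate. For $n=p$, Lm.~\ref{lem:free} gives $\tr(a^p)=\tr(a)$, so nilpotent elements have trace zero. An element of the radical thus pairs trivially with everything, and it vanishes.
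\end{proof}
\end{lem}

\begin{thm}\label{thm:primes} Suppose $\mu$ a measure on $T$ with values in $\Fp$ such that $T_\mu$ is $p$-tame; for example, any such measure on an admissible group. Let $M$ be as in Cnstr.~\ref{cnstr:fixed}.
\begin{enumerate}
\item There is an equivalence $\Mod_M\simeq\prod_L\Mod_{\End(L)}$, indexed by the indecomposable retracts $L$ of the objects $M[X]$. Each $\End(L)$ is finite free over $\Sph_p$, and $\pi_0\End(L)$ is the ring of Witt vectors of a finite field.
\item For each $0\leq n\leq\infty$, the compact $T$-spectra $Y$ with $K(n)\otimes\Phi^\mu Y=0$ form a prime tensor ideal $\PP(\mu,n)$. It lies over the prime of $K(n)$-acyclic finite spectra.
\end{enumerate}
\begin{proof} The mapping spectra between retracts of the $M[X]$ are finite free $\Sph_p$-modules. On $\pi_0$, their reductions modulo $p$ form a semisimple category by Lm.~\ref{lem:semisimple}. Idempotents and isomorphisms lift from this reduction. So each $M[X]$ is a finite sum of objects $L$ with simple reduction. The ring $\pi_0\End(L)/p$ is a finite division ring, hence a field $k_L$, and so $\pi_0\End(L)\cong W(k_L)$. If $L$ and $L'$ are inequivalent, then $\pi_0\map(L,L')/p=0$, whence $\map(L,L')=0$. Since the $L$ are compact generators, (1) follows.

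For (2), the only issue is to show that if $K(n)\otimes Y$ and $K(n)\otimes Y'$ are nonzero in $\Mod_M$, then so is $K(n)\otimes Y\otimes_MY'$. The homotopy groups of $K(n)\otimes\End(L)$ form a graded division ring. By (1), $K(n)\otimes Y$ therefore has a summand that is a shift of some $K(n)\otimes L$, and likewise $K(n)\otimes Y'$ has a summand that is a shift of some $K(n)\otimes L'$.

The coevaluation $M\to L\otimes_MDL$ is nonzero modulo $p$, and the reduction of $M$ is simple. So the coevaluation splits, $L'$ is a retract of $DL\otimes_ML\otimes_ML'$, and $L\otimes_ML'\neq0$. This last object is a sum of indecomposables, so $K(n)\otimes K(n)\otimes L\otimes_ML'\neq0$, and the claim follows. Finally, $\Phi^\mu$ carries a finite spectrum $F$ to $F\otimes M$, whose values on orbits are $F\otimes\Sph_p$.
\end{proof}
\end{thm}

\begin{cor} Suppose $k$ an algebraically closed field of characteristic $p$. Every semisimple pre-Tannakian category $\mathscr{C}$ over $k$ that is generated by \'etale algebras lifts to the spherical Witt vectors $\Sph_{W(k)}$. Precisely, there are an admissible group $G$ and a measure $N$ on $\OO_G$ with values in $\Sph_{W(k)}$ such that the retracts of the $N[X]$ reduce modulo $p$ to $\mathscr{C}$.
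\begin{proof} By the main theorem of \cite{HSDiscrete}, there are an admissible group $G$, a measure $\mu$ with values in $k$, and a fully faithful tensor functor from the permutation modules of $(G,\mu)$ to $\mathscr{C}$, such that every object is a subquotient of an object in the image. By semisimplicity, every object is even a retract of one.

For each orbit $V$, the constant function gives a nonzero map from the unit to the permutation module of $V$, and this must split. The only maps back are the multiples of $\int_V$, so $\mu(V)\neq0$. Hence $\OO_G$ has no $p$-covers and is $p$-tame. By Lm.~\ref{lem:frobenius}, $\mu$ takes values in $\Fp$. Now apply Th.~\ref{thm:lift} with $R=\Sph_{W(k)}$.
\end{proof}
\end{cor}


\section{The spherical Delannoy category} In this section, $T=\OI^\op$. We may realize the orbit $[n]$ as the space of increasing $n$-tuples of real numbers. This realization preserves fibre products, and the fibres of a map $[n]\to[m]$ of $T$ are open cells. The Euler characteristic with compact supports thus gives a measure
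\[\mu([n]\to[m])=(-1)^{n-m}\]
with values in $\ZZ$ \cite{HS}. The idempotent completion of its category of permutation modules is the \emph{Delannoy category} \cite{HSS}.

\begin{thm}\label{thm:delannoy} The measure $\mu$ has an essentially unique lift $M$ to the sphere spectrum $\Sph$. As a stable $\infty$-category, $\Mod_M$ is a product of countably many copies of $\Sp$. It is symmetric monoidal, its compact objects are dualizable, and the endomorphism ring of its unit is $\Sph$. It admits no symmetric monoidal left adjoint to the modules over any nonzero connective $E_\infty$ ring.
\begin{proof} The first claim is Cor.~\ref{cor:integral}. The ring $\pi_0\End(M[X])$ is finite free over $\ZZ$, and it is semisimple modulo every prime by Lm.~\ref{lem:semisimple}. It is therefore separable over $\ZZ$. As $\ZZ$ has no nontrivial connected finite \'etale covers and has trivial Brauer group, this ring is a product of matrix rings over $\ZZ$. The mapping spectra are finite free over $\Sph$, so each $M[X]$ is a sum of objects $L$ with $\End(L)\simeq\Sph$, and there are no maps between inequivalent $L$. This gives the product decomposition.

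A functor as in the last claim would yield one to the modules over a field. Let $d$ be the total dimension of the homotopy groups of the image of the dualizable object $M[[1]]$. The product $[1]^n$ has at least $n!$ orbits $V$, and the unit is a retract of each $M[V]$ because $\mu(V)=\pm1$. So $d^n\geq n!$ for all $n$, which is absurd.
\end{proof}
\end{thm}

The primes of Th.~\ref{thm:primes} attached to the reductions of $\mu$ are not geometric, nor are they limits of geometric primes. Here a prime is \emph{geometric} if it is the preimage of a prime of finite spectra under one of the functors $\Phi^V$ of Ex.~\ref{exm:geometric}.

\begin{thm}\label{thm:nilpotence} Suppose $T=\OI^\op$.
\begin{enumerate}
\item There is a map $\xi\colon W\to\one$ of compact $T$-spectra such that $\Phi^V\xi=0$ for every orbit $V$, but $\xi^{\otimes k}\otimes Y\neq0$ for every $k\geq1$ and every nonzero spectrum $Y$.
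\item For every prime $p$ and every $0\leq n\leq\infty$, the prime $\PP(\mu\bmod p,n)$ lies outside the closure of the geometric primes in the constructible topology.
\end{enumerate}
\begin{proof} Let $t\in B(\ast)$ be the class of $[1]$. Let $a\in B([1])$ be the class of the map $[2]\to[1]$ of $T$ that remembers the larger element. Consider the compact $T$-spectrum
\[E=\cofib(t\colon\one\to\one)\oplus\cofib(a\colon\Sph[[1]]\to\Sph[[1]]).\]
The functor $\Phi^{[m]}$ carries $t$ to multiplication by $m$. It carries $a$ to the diagonal endomorphism of $\Sph^{\oplus m}$ with entries $0,1,\dots,m-1$. So for every $m\geq0$, the sphere is a retract of $\Phi^{[m]}E$. On the other hand, $t$ and $a$ both have measure $-1$, so $M\otimes E=0$.

Let $\xi$ be the fibre of the coevaluation $\one\to E\otimes DE$. Each $\Phi^{[m]}$ carries the coevaluation to a split injection, so $\Phi^{[m]}\xi=0$. But $M\otimes\xi$ is an equivalence. Thus $(M\otimes\xi^{\otimes k}\otimes Y)(\ast)$ is an equivalence with target $Y$, and (1) follows.

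For (2), the set of primes that contain $E$ is open in the constructible topology. It contains each $\PP(\mu\bmod p,n)$, and it contains no geometric prime.
\end{proof}
\end{thm}


\section{Deligne's category over a ring spectrum}\label{sec:deligne} We conclude with $T=\FI^\op$, which is neither tame nor obstructed. Here the $T$-sphere is already constant. Write $\Sph\{t\}$ for the free $E_\infty$ ring on a generator of degree $0$.

\begin{prp} For $T=\FI^\op$, the class of $[1]$ defines an equivalence $\Sph\{t\}\simeq\one(\ast)$, and $\one$ is constant. Consequently, for every $E_\infty$ ring $R$,
\[\Meas(\FI^\op;R)\simeq\Omega^\infty R.\]
\begin{proof} By \eqref{eq:sphere}, both $\Sph\{t\}$ and $\one(\ast)$ have underlying spectrum $\bigoplus_n\Sigma^\infty_+B\Sigma_n$. On the $n$-th summand, the map between them classifies $[1]^n$ with its permutation action. This object is the coproduct of one copy of $[n]$, on which $\Sigma_n$ acts as the full automorphism group, and of orbits $[k]$ with $k<n$. So the map is triangular with equivalences on the diagonal, and it is an equivalence.

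Passing to complements identifies $T_{/[k]}$ with $T$. Hence $\one([k])\simeq\Sph\{s\}$, where $s$ is the class of $[k+1]\to[k]$. Restriction carries $t$ to $s+k$, so it is an equivalence. Therefore evaluation at $\ast$ identifies constant algebras with $E_\infty$ algebras over $\Sph\{t\}$, with inverse $R\mapsto R\otimes_{\Sph\{t\}}\one$.
\end{proof}
\end{prp}

\begin{nul} The underlying measure is
\[\mu([n]\to[m])=(t-m)(t-m-1)\cdots(t-n+1),\]
which is the one that gives Deligne's category $\mathrm{Rep}(\Sigma_t)$ \cite{Deligne,HS}. Thus $\Sp^{\FI^\op}$ is Deligne's category over $\Sph\{t\}$, and it specializes to any $E_\infty$ ring equipped with a parameter.
\end{nul}

\begin{wrn} It matters here that $\FI^\op$ is only a part of the orbit category of the infinite symmetric group. The full orbit category has $p$-covers for all $p$, so Pr.~\ref{prp:obstruction} applies to it. Its mod $p$ measures nevertheless have fixed point functors and primes of all heights, by Th.~\ref{thm:primes}.
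\end{wrn}


\appendix

\section{Notational glossary}
\begin{longtable}{lp{0.76\linewidth}}
$\one$ & the $T$-sphere; see Rec.~\ref{rec:spectra}.\\
$B$, $\Bbar$ & the Burnside Green functor $\pi_0\one$ and its reduction modulo $p$.\\
$E_x$ & the $p$-completed telescope of $x$; see Nt.~\ref{ntn:idempotent}.\\
$k_\mu$ & the constant Green functor of a measure $\mu$ with values in $k$.\\
$M_\mu$ & the completion of $\one$ at the ideal of $\mu$; see Nt.~\ref{ntn:Mmu}.\\
$\Meas(T;R)$ & the space of measures on $T$ with values in $R$.\\
$\NN_I$ & the kernel of $I$-completion.\\
$\OO_G$ & the orbit category of an admissible group; see Ex.~\ref{exm:group}.\\
$\PP(\mu,n)$ & the prime of height $n$ attached to $\mu$; see Th.~\ref{thm:primes}.\\
$\Phi^V$ & the geometric fixed points at an orbit; see Ex.~\ref{exm:geometric}.\\
$\Phi^\mu$, $T_\mu$ & the fixed point functor of $\mu$ and the category of orbits of nonzero measure; see Cnstr.~\ref{cnstr:fixed}.\\
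\end{longtable}

\end{document}
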